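\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\usepackage{enumitem}\setlist[enumerate]{label={\upshape(\arabic*)}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Sym}{Sym}
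\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\td}{td}

\title[Lefschetz actions for varieties of $K3^{[2]}$-type]{LEFSCHETZ ACTIONS ON THE CHOW RING OF EVERY HYPERK\"AHLER VARIETY OF $K3^{[2]}$-TYPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kretschmer's conjecture that the N\'eron--Severi Lie algebra of a hyperk\"ahler variety $X$ of $K3^{[2]}$-type lifts to $\CH^\ast(X\times X)$ by explicit formulas in Markman's lift of the Beauville--Bogomolov class. There is no condition on the Picard rank or on the polarization. Moreover, we lift the total Lie algebra of $X$, including its transcendental part, to a Lie algebra of Chow motives acting on the motive of $X$.
\end{abstract}

\maketitle

\section{Introduction and results}

Oberdieck \cite{O} lifted the N\'eron--Severi Lie algebra of the Hilbert scheme of points of a $K3$ surface to the Chow ring of correspondences. Kretschmer \cite[Conjecture~1.2]{K} proposed formulas for such a lift on every hyperk\"ahler variety of $K3^{[2]}$-type. He verified them for Hilbert squares. For the Fano variety of lines of a cubic fourfold he verified them on the copy of $\mathfrak{sl}_2$ given by the Pl\"ucker class \cite[Theorem~1.3]{K}. In this note we prove the whole conjecture.

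\subsection{Conventions.}
Varieties are complex, hyperk\"ahler varieties are projective, and Chow groups have rational coefficients. Subscripts denote pullbacks from the factors of a product, and $\int_i$ is the pushforward forgetting the $i$-th factor. The codimension $j$ part of a class $\gamma$ is $\gamma^{(j)}$. In a composition of correspondences, a class on $X$ stands for multiplication by that class.

\subsection{Lefschetz actions on the Chow ring.}
Let $X$ be a hyperk\"ahler variety of $K3^{[2]}$-type with Beauville--Bogomolov form $(-,-)$. Let $M$ be Markman's twisted sheaf on $X\times X$, see Section~\ref{pre}, and put
\begin{equation}\label{defL}
l:=\tfrac56c_2(X),\qquad L:=-\kappa_2(M)-\tfrac1{10}(l_1+l_2).
\end{equation}
Then $L$ lifts the Beauville--Bogomolov class \cite[Lemma~9.14]{SV}, and $\deg l^2=575$. We check in Subsection~\ref{quad} that $L$ is Markman's lift as normalized in \cite{SV}. For a divisor class $a$ with $(a,a)\ne0$, the cycles
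\begin{gather*}
F_a:=\frac{4}{25(a,a)}(l_1a_1+l_2a_2)+\frac2{(a,a)}L(a_1+a_2),\\
H:=\frac4{575}(l_2^2-l_1^2)+\frac2{25}L(l_2-l_1)
\end{gather*}
lift the Lefschetz dual $f_a$ and the grading operator $h$ \cite[Proposition~1.1]{K}.

\begin{thm}\label{main}
For every hyperk\"ahler variety $X$ of $K3^{[2]}$-type there is a Lie algebra homomorphism
\[
\varphi:\mathfrak g_{\NS}(X)\to\CH^\ast(X\times X),\qquad e_a\mapsto\Delta_\ast(a),\quad f_a\mapsto F_a,\quad h\mapsto H,
\]
which lifts the action on cohomology.
\end{thm}

The total Lie algebra $\mathfrak g(X)$ of \cite{LL} contains operators which are not algebraic. It can nevertheless be lifted in the following sense.

\begin{thm}\label{total}
For every such $X$ there is a Lie algebra object in the category of Chow motives, acting on $\mathfrak h(X)$, whose Betti realization is $\mathfrak g(X)$ with its action on $H^\ast(X,\Q)$.
\end{thm}

\subsection{Tautological relations.}
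Both theorems rest on the following identities. The last one is the quadratic equation which Shen and Vial \cite{SV} proved for Hilbert squares and for Fano varieties of lines.

\begin{thm}\label{relations}
For every such $X$ we have $\Delta^\ast L=l$ and
\begin{gather}
L\circ l\circ L=25L,\label{LlL}\\
\int_0L_{01}\cdots L_{0k}=
\begin{cases}L_{12}L_{34}+L_{13}L_{24}+L_{14}L_{23}&k=4,\\0&k\ne4,\end{cases}\label{fujiki}\\
L^2=2\Delta-\tfrac2{25}L(l_1+l_2)-\tfrac1{575}(2l_1^2-23l_1l_2+2l_2^2).\label{eqquad}
\end{gather}
\end{thm}

For a non-degenerate subspace $N\subseteq\CH^1(X)$, let $R_N(X^k)\subseteq\CH^\ast(X^k)$ be the subalgebra generated by all $L_{ij}$, $l_i$ and $a_i$ with $a\in N$.

\begin{thm}\label{inj}
The cycle class map is injective on $R_N(X^k)$ for $k\le23-\dim N$. In particular, it is injective for $k=2$ and $N=\CH^1(X)$.
\end{thm}

For a Fano variety of lines, $k=2$ and $N$ spanned by the Pl\"ucker class, this is \cite[Proposition~6.4]{FLSV}. The other two conjectures of \cite{K} follow as well.

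\begin{cor}\label{cor}
The three relations of \cite[Conjecture~3.13]{K} hold for every $X$ of $K3^{[2]}$-type and every divisor class. The hypotheses of \cite[Theorems~1.4 and~1.7]{K} always hold for Markman's lift, and the resulting eigenspace decomposition is multiplicative, as predicted by \cite[Conjecture~1.5]{K}.
\end{cor}

\subsection{The method.}
The proofs in \cite{O,K,FLSV,SV} need an explicit model of $X$. A conjectural approach to arbitrary $X$ through Fourier transforms is described in \cite{MSY}. We proceed differently, in two steps.

For $k\le4$ we obtain \eqref{fujiki} by deforming an isomorphism of rigid complexes away from a Hilbert square. This builds on Addington \cite{A} and Markman--Mehrotra \cite{MM2}. The isomorphism comes from an equivalence with a symmetric square of categories, similar to the one proved for Fano varieties of lines in \cite{KS}.

For $k>4$ we attach to a very general $X$ a hyperk\"ahler tenfold containing a divisor ruled over $\Sym^2X$. Although $X$ has Picard rank one, the tenfold has Picard rank two. Its symmetries give a differential equation for the generating series of the integrals \eqref{fujiki}. The use of such symmetries on Chow rings is due to Rie\ss{} \cite{R1,R2}, and tenfolds arising from sheaves on fourfolds appear in Bottini's work \cite{Bo}. Theorem~\ref{inj} then follows as in Voisin's argument for powers of a $K3$ surface \cite{V}. Both steps are specific to dimension four, and we make no claim about $K3^{[n]}$-type for $n>2$.

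\section{Preliminaries}\label{pre}

\subsection{Markman's sheaf.}
We use the following results of \cite{M1}, \cite[Theorems~1.8, 1.9, 1.11]{MM1} and \cite[Theorem~1.8]{MM2}, which are unconditional by \cite{MMV}. We write $\mathcal I$ for the universal ideal sheaf on $S^{[2]}\times S$.

\begin{thm}\label{markman}
\leavevmode
\begin{enumerate}
\item Markman's sheaf $M$ is a twisted reflexive sheaf of rank two on $X\times X$, locally free off the diagonal. The algebra $\mathcal End(M)$ extends to a flat family of such algebras over the Kuranishi space of $X$. It is independent of all choices if $X$ is projective of Picard rank one.
\item For $S$ in a non-empty open set of marked $K3$ surfaces, the complex $\RHom_S(\mathcal I_1,\mathcal I_2)[1]$ on $S^{[2]}\times S^{[2]}$ extends to a twisted perfect complex over the Kuranishi space of $S^{[2]}$. On each fibre its cohomology sheaf in degree zero is Markman's sheaf.
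\end{enumerate}
\end{thm}

Here $\kappa_2(M)=\frac14\ch_2(\mathcal End(M))$.

Polarized fourfolds of $K3^{[2]}$-type with given square and divisibility form an irreducible moduli space. Suppose that $\operatorname{Pic}(S)=\mathbb Zg$ with $g^2=2e$, and let $2\delta$ be the Hilbert--Chow divisor. Then $g-\delta$ for $e\ge2$ and $2g-\delta$ for $e\ge1$ are ample on $S^{[2]}$, and they realize all possible squares and divisibilities; see \cite{D}. Since $K3$ surfaces of fixed degree are dense, each moduli space contains a point $(X_0=S^{[2]},a)$ with $S$ of Picard rank one and as in Theorem~\ref{markman}(2).

Choose a very general algebraic curve through this point in an \'etale chart of the moduli stack, and a small disc $B\ni0$ in it. Let $\cX\to B$ be the corresponding family. We freely shrink $B$ and pass to finite covers. We call a very general fibre $X=X_b$ \emph{generic}. It satisfies $\CH^1(X)=\Q a$.

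\begin{lem}\label{reduce}
It suffices to prove Theorem~\ref{relations} for generic $X$.
\end{lem}

\begin{proof}
Locally on the moduli stack, the family $\mathcal End(M)$ is pulled back from a relative Quot scheme by a holomorphic map. Hence the locus where the identities hold is locally a countable union of closed analytic subsets. If it contains the generic fibres, then by the choice of the curve it contains a neighbourhood of $X_0$. By Baire's theorem and the uniqueness in Theorem~\ref{markman}(1), the interior of this locus is closed. So it is everything.
\end{proof}

\subsection{The Hilbert square.}
Let $T$ be the spherical twist in $\cO_S$, with kernel $I_\Delta[1]$, and put $\cC:=I_\Delta[-1]$. For $Z\in X_0$, the derived dual $I_Z^\vee$ has cohomology sheaves $\cO_S$ and $\omega_Z$, and $R\Gamma(I_Z^\vee)=\C\oplus\C[-1]$. The second summand gives a non-zero functional on $\cO_Z$ which kills $1$. As $Z$ has length two, this functional generates $\omega_Z$. Hence $T(I_Z^\vee)\cong I_Z$.

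Thus $T(\mathcal I^\vee)\cong\mathcal I\otimes\mathcal L$ for a line bundle $\mathcal L$ on $X_0$. We work on the $\mu_2$-gerbe of square roots of $\mathcal L$, which extends over $\cX$, and put $\cU:=\mathcal I\otimes\mathcal L^{1/2}$. Then $T(\cU^\vee)\cong\cU$, so that
\begin{equation}\label{pairing}
\RHom_{S\times S}(\cC,\cU\boxtimes\cF)\cong\RHom_S(\cU,\cF),\qquad\cF\in D^b(S).
\end{equation}
Define
\[
\Phi(\cF):=\RHom_S(\cU,\cF)[1],\qquad\cK:=\RHom_S(\cU_1,\cU_2)[1].
\]
By \eqref{pairing} and Serre duality, $\cK\cong{}^t\cK\cong\cK^\vee\cong(\Phi\boxtimes\Phi)(\cC)[1]$. We also write $\cK$ for the extension to $\cX\times_B\cX$ from Theorem~\ref{markman}(2), normalized to have trivial determinant. Its restriction to $X_b\times\{p\}$ is $\cK_p$.

By \cite{A} and \cite[Theorem~1.1]{MM2}, $\Phi$ followed by its right adjoint has kernel $\cO_\Delta\oplus\cO_\Delta[-2]$, the first summand being the unit. Hence
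\begin{equation}\label{Pfunctor}
\RHom(\Phi\cF,\Phi\cF')\cong\RHom(\cF,\cF')\otimes(\C\oplus\C[-2]),
\end{equation}
and likewise in families and for exterior powers of $\Phi$.

\subsection{O'Grady's tenfold.}\label{OG}
Let $v=(1,0,-1)$ be the Mukai vector of $I_Z$. Let $\mathfrak M$ be the stack of semistable sheaves on $S$ with Mukai vector $2v$, and $\overline Y_0$ its moduli space. We recall some facts from \cite{OG,LS,KLS,PR}.

We have $\mathfrak M=[R/\mathrm{GL}]$, where $R$ is an irreducible normal local complete intersection, affine over $\overline Y_0$, in which the stable locus is dense. The singular locus of $\overline Y_0$ is $\Sym^2X_0$. Its blow-up $Y_0$ is hyperk\"ahler, and the exceptional divisor $E_0$ has square $-6$. There is an isometry $H^2(X_0,\Q)\to E_0^\perp$ which sends $\gamma$ to a class restricting on $E_0$ to the pullback of $\gamma_1+\gamma_2$. Near $I_p\oplus I_q$ with $p\ne q$, the variety $\overline Y_0$ is the product of $\C^8$ and an $A_1$-singularity. The simple sheaves near the line of extensions $\PP\Ext^1(I_p,I_q)$ form its minimal resolution.

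\begin{prop}[Rie\ss{} \cite{R1,R2}]\label{riess}
Let $Y$ be a hyperk\"ahler variety and $W$ a smooth projective variety.
\begin{enumerate}
\item A birational map to a hyperk\"ahler variety $Y'$ gives a correspondence which induces the usual map on divisors and a ring isomorphism $\CH^\ast(Y\times W)\cong\CH^\ast(Y'\times W)$ compatible with pushforward to $W$.
\item Suppose that $Y$ has Picard rank two and that a birational morphism $Y\to\overline Y$ contracts a prime divisor $D$. Then the reflection in $D$ is induced by a self-correspondence with the same properties, equal to $\Delta_Y$ plus a cycle supported on $Y\times D$.
\end{enumerate}
\end{prop}

In both cases the correspondence is the limit of the graphs of isomorphisms between two smooth families over a punctured curve, and the properties follow by specialization as in \cite{R1}. In (2) the families are the two simultaneous resolutions of a polarized smoothing of $\overline Y$, which differ by the reflection \cite{M2}. Their limit graph lies in $Y\times_{\overline Y}Y$. Recall also that, by Druel's theorem, every prime divisor of negative square can be contracted on a birational hyperk\"ahler model; see \cite{M2}.

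\section{Proofs of the main results}

Until the end of the proof of Theorem~\ref{relations}, $X$ is generic.

\subsection{A four-point formula.}
Let $c:\cC\to\cU\boxtimes\cU$ on $X_0\times S\times S$ correspond to the identity under \eqref{pairing}. It is unique up to a scalar, so we can linearize $\cC$ in such a way that $c$ is $\mathfrak S_2$-equivariant. Let $\mathcal D$ be its cone.

\begin{lem}\label{equiv}
The kernel $\mathcal D$ defines an equivalence $D^b(X_0)\to D^b_{\mathfrak S_2}(S\times S)$.
\end{lem}

\begin{proof}
We write $\Hom^\ast$ for equivariant Ext groups, and $Q=I_Z\boxtimes I_Z$. By \eqref{pairing}, the map $\alpha\mapsto(1\boxtimes\alpha)c$ identifies $\Ext^\ast(I_Z,I_Z)$ with $\Ext^\ast(\cC,Q)$. Since $c$ deforms with $Z$, we have $(\alpha\boxtimes1+1\boxtimes\alpha)c=0$ for $\alpha\in\Ext^1(I_Z,I_Z)$. The Yoneda product on $\Ext^1$ is alternating and spans $\Ext^2$. Therefore $\mathfrak S_2$ acts by $1,-1,1$ in degrees $0,1,2$, and $\Hom^\ast(\cC,Q)=\C\oplus\C[-2]$.

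As $T$ is an equivalence, $\Ext^\ast(\cC,\cC)\cong HH^\ast(S)$. Writing $[I_\Delta]=[\cO]-[\cO_\Delta]$, we find that its invariant part has Euler characteristic $3-2-2+4=3$. So $\Hom^\ast(\cC,\cC)=\C\oplus\C[-2]\oplus\C[-4]$. If $\bar\sigma$ generates $H^2(\cO_S)$, then $(\bar\sigma_1+\bar\sigma_2)c=2\bar\sigma_2c\ne0$. Thus $\Hom^i(\cC,\cC)\to\Hom^i(\cC,Q)$ is bijective for $i=0,2$. By Serre duality, $\Hom^\ast(Q,\cC)$ lives in degrees $2$ and $4$, where it maps bijectively to $\Hom^\ast(\cC,\cC)$. Also, $\Hom^\ast(\cC,\mathcal D_Z)$ is $\Hom^4(\cC,\cC)$, placed in degree $3$.

Let $Z'\ne Z$, with corresponding $Q'$ and $c'$. Then $\Hom^\ast(Q,Q')=\bigwedge^2\Ext^1(I_Z,I_{Z'})[-2]=\C[-2]$. The map $\Hom^2(Q,\cC)\to\Hom^2(Q,Q')$ is non-zero, since $c'\circ\beta\circ c\ne0$ for $\beta\ne0$. Hence $\Hom^\ast(Q,\mathcal D_{Z'})$ is $\Hom^4(Q,\cC)$ in degree $3$, and it maps bijectively to $\Hom^\ast(\cC,\mathcal D_{Z'})$. This gives $\Hom^\ast(\mathcal D_Z,\mathcal D_{Z'})=0$.

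The same triangles give $\Hom^i(\mathcal D_Z,\mathcal D_Z)=\Hom^i(Q,Q)$ for $i\le0$, and Serre duality gives vanishing for $i>4$. The target category is equivalent to $D^b(X_0)$ by \cite{BKR}. So the criteria of Bondal--Orlov and Bridgeland \cite[Theorem~1.1]{Br} apply.
\end{proof}

\begin{prop}\label{wick}
On $X\times X$, the complex $\cK$ is symmetric, self-dual, and a vector bundle of rank two off the diagonal. Its Chern character $K$ satisfies $\Delta^\ast K=\ch(T_X)-2$ and
\begin{gather}
\int_0K_{01}K_{02}\td_0=-2K_{12},\label{two}\\
\int_0K_{01}K_{02}K_{03}K_{04}\td_0=K_{12}K_{34}+K_{13}K_{24}+K_{14}K_{23}.\label{four}
\end{gather}
\end{prop}

\begin{proof}
Given two families of perfect complexes over $B$, a morphism between their central fibres extends if the corresponding $\Ext^1$ vanishes. If it is an isomorphism, it remains one nearby. We apply this repeatedly.

On $X_0\times X_0$, \eqref{Pfunctor} shows that $\Ext^\ast(\cK,\cK)=HH^\ast(S)\otimes(\C\oplus\C[-2])^{\otimes2}$ is even. So symmetry and self-duality extend. So does the isomorphism
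\[
Rp_{12\ast}(\cK_{01}\otimes\cK_{02})\cong\cK[-1]\oplus\cK[-3]
\]
given by \eqref{Pfunctor}. This proves \eqref{two} by Grothendieck--Riemann--Roch.

On $X_0$, the complex $L\Delta^\ast\cK$ has cohomology sheaves $\cO,T_{X_0},\cO$ in degrees $-1,0,1$. Hence $\Hom(\cK,\cO_\Delta)=0$, and the truncation $\cK\to\cO_\Delta[-1]$ extends. Its fibre is a sheaf, so $\mathcal H^1(\cK)=\cO_\Delta$ on $X\times X$ too. By self-duality, $\cK$ is locally free off the diagonal. Near the diagonal it has a minimal model $\cO\to\cO^4\to\cO$ whose last map generates the ideal of $\Delta$. Thus $L\Delta^\ast\cK$ has cohomology sheaves $\cO,\Omega_X,\cO$.

On $X_0^3$ put $\mathcal A_{012}:=\RHom_{S\times S}(\mathcal D_0,\cU_1\boxtimes\cU_2)[2]$. It sits in a triangle
\[
\mathcal A_{012}\to\cK_{01}\otimes\cK_{02}\to\cK_{12}[1].
\]
The second arrow extends over $B$, because relative duality gives
\[
\Ext^2(\cK_{01}\otimes\cK_{02},\cK_{12})=\Ext^{-1}(\cK,\cK)\oplus\Ext^1(\cK,\cK)=0.
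\]
So $\mathcal A$ extends, with Chern character $K_{01}K_{02}+K_{12}$. Up to shift, $\mathcal A$ is the image of the induced object $(\cU_1\boxtimes\cU_2)\oplus(\cU_2\boxtimes\cU_1)$ under the inverse of the equivalence in Lemma~\ref{equiv}. Therefore, on $X_0^4$,
\[
Rp_{1234\ast}(\mathcal A_{012}^\vee\otimes\mathcal A_{034})\cong(\cK_{13}\otimes\cK_{24}\oplus\cK_{14}\otimes\cK_{23})[-2].
\]
The right hand side has no odd self-extensions. Indeed, by \eqref{Pfunctor} this reduces to the same statement for $\cC_{13}\otimes\cC_{24}\oplus\cC_{14}\otimes\cC_{23}$ on $S^4$. Each summand contributes $HH^\ast(S)^{\otimes2}$. The mixed terms are even shifts of $HH_\ast(S)$, because the convolution of $\cC^\vee$ and $\cC$ is $\cO_\Delta[-2]$. So the isomorphism extends, and
\[
\int_0(K_{01}K_{02}+K_{12})(K_{03}K_{04}+K_{34})\td_0=K_{13}K_{24}+K_{14}K_{23}.
\]
Now \eqref{two} and $\chi(\cO_X)=3$ give \eqref{four}.
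\end{proof}

\subsection{Products of at most four factors.}\label{low}
Put $V:=K\sqrt{\td_1\td_2}$ and $\Gamma:=-\frac12V$. These classes are symmetric and have only even components, and $\Gamma$ is idempotent by \eqref{two}.

Restrict \eqref{four} to the diagonal in the last two factors and integrate against $\td_3$. Using \eqref{two} and $\chi(T_X)=-42$, we get
\[
-2\int_0K_{01}K_{02}\,(\ch(T_X)-2)_0\td_0=-48K_{12}-4K_{12}.
\]
Equivalently,
\begin{equation}\label{zeta}
\Gamma\circ\zeta\circ\Gamma=\Gamma,\qquad\zeta:=\tfrac1{15}(4-\ch(T_X))=\tfrac2{25}l-\tfrac1{15}\ch_4(T_X).
\end{equation}
The class $c_4(\cK)$ is a multiple of $\Delta$, and it restricts to $c_4(X)$ on the diagonal. So it equals $\Delta$, and $K^{(4)}=\frac1{12}\kappa_2(M)^2-\frac16\Delta$. Since $\sqrt{\td}=1+\frac1{20}l+\cdots$, we find $V^{(0)}=2$, $V^{(2)}=-L$ and
\begin{equation}\label{V4}
6V^{(4)}=\tfrac12L^2-\Delta-\tfrac15L(l_1+l_2)-\tfrac1{50}l_1l_2+z_1+z_2
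\end{equation}
for some zero-cycle $z$ on $X$. Moreover, $\Delta^\ast\kappa_2(M)=-c_2(X)$ gives $\Delta^\ast L=l$.

Let $p$ be any zero-cycle of degree one, and put
\[
u:=V_\ast p,\qquad w:=-L_\ast p,\qquad\overline\Gamma:=\Gamma+\tfrac14u_1u_2,\qquad\overline L:=L+w_1+w_2.
\]
Then $u=2+w+u^{(4)}$ with $w$ homologically trivial, $\Gamma_\ast u=u$ and $\deg u^2=-4$. So $\overline\Gamma$ is a symmetric idempotent with $\overline\Gamma\circ\Gamma=\overline\Gamma$ and $\overline\Gamma_\ast p=0$. Its lowest component is $\frac12\overline L$. By \eqref{zeta} we have $\overline\Gamma\circ\zeta\circ\overline\Gamma=\overline\Gamma$. In codimensions $2$ and $4$ this gives
\begin{equation}\label{small}
\overline L\circ l\circ\overline L=25\overline L,\qquad
\overline\Gamma^{(4)}\in\overline L\circ\CH^\ast(X\times X)+\CH^\ast(X\times X)\circ\overline L.
\end{equation}

\begin{prop}\label{lowprop}
Equation \eqref{LlL} holds, and \eqref{fujiki} holds for $k\le4$.
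\end{prop}

\begin{proof}
We first prove these statements for $\overline L$. For $k\le2$, equation \eqref{fujiki} can be checked in cohomology. Rewrite \eqref{four} as
\[
\int_0\Gamma_{01}\Gamma_{02}\Gamma_{03}\Gamma_{04}\td_0^{-1}=\tfrac14(\Gamma_{12}\Gamma_{34}+\Gamma_{13}\Gamma_{24}+\Gamma_{14}\Gamma_{23}).
\]
Applying $\overline\Gamma$ in all four factors and taking the lowest component gives the case $k=4$. Applying $\overline\Gamma$ in three factors and evaluating the fourth at $p$ gives $\int_0\overline\Gamma_{01}\overline\Gamma_{02}\overline\Gamma_{03}u_0\td_0^{-1}=0$. The lowest component of this is the case $k=3$.

It remains to find $p$ with $w=0$. Restrict the case $k=4$ to the diagonal in the last two factors and integrate against $\frac1{25}l_3$. As $\Delta^\ast\overline L=l+2w$, we get $\overline L\circ(l+2w)\circ\overline L=(23+2)\overline L$. Hence $\overline L\circ w\circ\overline L=0$. Since $\overline L_\ast w=0$ in $\CH^0(X)$, it follows that
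\[
(L^2)_\ast w=\Delta^\ast(L\circ w\circ L)=-2\overline L_\ast(w^2).
\]
By \eqref{V4}, $6V^{(4)}_\ast w\equiv-w$ modulo the image of $\overline L_\ast$. On the other hand, $V=\frac12u_1u_2-2\overline\Gamma$, so \eqref{small} shows that $V^{(4)}_\ast w$ lies in this image. Hence so does $w$, and $25w=\overline L_\ast(lw)=L_\ast(lw)$. The zero-cycle $p+\frac1{25}lw$ has degree one and is killed by $L_\ast$.
\end{proof}

Put $L^{\rm tr}:=L-a_1a_2/(a,a)$. By \eqref{LlL} and $L_\ast(la)=25a$, the correspondences
\[
\pi:=\tfrac1{25}L\circ l,\qquad\pi^{\rm tr}:=\tfrac1{25}L^{\rm tr}\circ l
\]
are idempotent. The second one kills $\CH^0(X)$ and $\CH^1(X)$. For a smooth projective variety $W$, let $A(W)$ be the image of $\pi^{\rm tr}$ on $\CH^2(W\times X)$. A class $\mu\in A(W)$ has a value $\mu_y\in\CH^2(X)$ at each $y\in W$, and these values are constant along rational curves.

\begin{lem}\label{bir}
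A class $\mu\in A(W)$ is determined by its values on any dense open subset. If $W\to W'$ is a surjective morphism of smooth projective varieties with rationally connected general fibre, then $\mu$ is pulled back from $A(W')$.
\end{lem}

\begin{proof}
If the general value vanishes, then by the argument of Bloch--Srinivas $\mu$ is pushed forward from $\CH^1(D\times X)$, where $D$ resolves a divisor in $W$. This group is killed by $\pi^{\rm tr}$, so $\mu=0$. For the second claim, average $\mu$ over a multisection and apply the first.
\end{proof}

\subsection{A tenfold attached to $X$.}

\begin{prop}\label{tenfold}
There are a hyperk\"ahler variety $Y$ deformation equivalent to $Y_0$, a prime divisor $E\subset Y$ of square $-6$, and a morphism $\rho:E\to\Sym^2X$ with the following properties.
\begin{enumerate}
\item The pullback of $\rho$ to $(X\times X)\setminus\Delta$ is the $\PP^1$-bundle $\PP(M)$.
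\item There is a Hodge isometry $H^2(X,\Q)\to E^\perp$, $\gamma\mapsto\gamma_Y$, with $\gamma_Y|_E=\rho^\ast(\gamma_1+\gamma_2)$.
\item There is $\lambda\in A(Y)$ with $\lambda_y=L_\ast p+L_\ast q$ whenever $\rho(y)=p+q$ and $p\ne q$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: deforming complexes.} Let $\mathfrak N\to B$ be the stack of twisted perfect complexes on the fibres of $\cX$ without negative self-extensions \cite{Li}. By \eqref{Pfunctor}, $\Phi$ is bijective on $\Hom$ and $\Ext^1$ of sheaves, and injective on $\Ext^2$. So it embeds $\mathfrak M$ as an open substack of the central fibre.

Let $\cF$ be a simple sheaf with Mukai vector $kv$. We claim that $\mathfrak N\to B$ is smooth at $\Phi\cF$. The class of $\Phi\cF$ is $k$ times that of $\cK_p$, so it stays of Hodge type. By the semiregularity theorem for twisted complexes \cite{Pr,Pe}, it suffices that the semiregularity map
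\[
\Ext^2(\Phi\cF,\Phi\cF)\to HH_{-2}(X_0)
\]
be injective. Its source has dimension two by \eqref{Pfunctor}. Its composition with the natural map from $HH^2(X_0)$ is contraction with the Mukai vector of $\Phi\cF$; see \cite{Be}. From $V^{(2)}=-L$ and $\chi(\cK_p,\cK_p)=-4$, this vector is $k(2-[\mathrm{pt}])$. Its contractions with generators of $H^2(\cO)$ and $H^0(\bigwedge^2T)$ are non-zero classes in $H^{0,2}$ and $H^{2,4}$. The claim follows.

\emph{Step 2: a proper moduli space.} Fix a stable sheaf $\cG$ with Mukai vector $3v$, and extend $\Phi\cG$ over $B$ by Step~1. For $\cF\in\mathfrak M$, the complex $\RHom(\cG,\cF)$ has only one cohomology group $\cW(\cF):=\Ext^1(\cG,\cF)$, of dimension $12$. The same holds for $I_Z$, with dimension $6$. By \eqref{Pfunctor}, $\Ext^1(\Phi\cG,-)$ extends $\cW$ to a vector bundle on a neighbourhood of $\mathfrak M$ in $\mathfrak N$.

Call $s\in\cW(\cF)$ \emph{generating} if it does not lie in $\cW(I_Z)$ for any subsheaf $I_Z\subset\cF$ with $Z\in X_0$. Such subsheaves form a family of dimension at most one, so the other vectors have codimension at least $5$. By the Hilbert--Mumford criterion for the determinant character, the generating vectors are both the stable and the semistable points of the total space of $\cW|_R$ over $\overline Y_0$. Hence pairs $(\cF,s)$ with $s$ generating form a normal projective variety $\cP_0$, with a morphism $\epsilon_0:\cP_0\to\overline Y_0$. The total space is Cohen--Macaulay and affine over $\overline Y_0$. So the codimension bound gives
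\[
\epsilon_{0\ast}\cO=\cO,\qquad R^1\epsilon_{0\ast}\cO=0.
\]

For two such pairs, a non-zero map $\cF\to\cF'$ sending $s$ into $\C s'$ is an isomorphism. Thus pairs have no automorphisms, and by semicontinuity distinct points of $\cP_0$ are separated in the total space of $\cW$ over $\mathfrak N$. Therefore $\cP_0$ has an open neighbourhood $\cP$ in this total space which is a complex space, proper over $B$. It is flat over $B$, since $\cP_0$ is integral and $\cP\to B$ is smooth at its general point by Step~1. Its fibres are normal and connected. They are Moishezon, being compact open subsets of algebraic spaces.

\emph{Step 3: the contraction.} By \cite[Proposition~11.4]{KM}, $\epsilon_0$ extends to a morphism $\epsilon:\cP\to\overline\cY$ onto a flat deformation of $\overline Y_0$. By \cite[Theorem~2.2]{N}, after a finite base change $Y_0\to\overline Y_0$ extends to a simultaneous resolution $\cY\to\overline\cY$.

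A compact curve close to a fibre of $\epsilon_0$ maps to a Stein open set, so $\epsilon$ contracts it. Any two generating vectors for $\cF$ are joined by a chain of lines of generating vectors in $\PP\cW(\cF)$. Hence, near $\cP_0$, the image of a pair under $\epsilon$ does not depend on $s$. In particular, the general fibre of $\epsilon$ is $\PP^{11}$. Also, the complexes $\cK_p\oplus\cK_q$ define a morphism
\[
\iota:\Sym^2(\cX/B)\to\overline\cY.
\]
It is a closed embedding because it is one over $0$.

\emph{Step 4: the divisor.} Fix $p\ne q$ in $X_0$. The simple complexes near the line $\PP\Ext^1(I_p,I_q)$ form a space $\mathcal Z$, smooth over $B$. The map $\epsilon$ induces a map $\mathcal Z\to\overline\cY$ which deforms the minimal resolution from Subsection~\ref{OG}. For nearby $p',q'\in X_b$, the proof of Proposition~\ref{wick} gives
\[
\PP\Ext^1(\cK_{p'},\cK_{q'})=\PP(M_{p',q'}).
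\]
These lines sweep out a divisor in $\mathcal Z_b$. Each is contracted to $\iota(p'+q')$, as one sees by scaling the extension class to zero. The canonical class has degree zero on them, so $\overline Y_b$ is singular along the image of $\iota$. The singularity is generically transversal of type $A_1$, hence $Y_b\to\overline Y_b$ contracts a divisor. This divisor specializes to a multiple of $E_0$, so the class of $E_0$ stays of Hodge type.

By \cite[Proposition~4.5]{BL}, $\cY\to\overline\cY$ is then a locally trivial deformation. So $\iota$ identifies $\Sym^2(\cX/B)$ with the relative singular locus, and $\cY$ is its blow-up. This defines $Y$, $E$ and $\rho$. Parallel transport gives the isometry in (2). It respects Hodge structures because restriction to a resolution of $E$ is injective on $E^\perp$. As $a_Y$ has positive square, $Y$ is projective.

The space $\mathcal Z$ is a crepant resolution of a trivial family of $A_1$-singularities, so it is canonically isomorphic to an open subset of $\cY$. For small $b$ this gives the isomorphism in (1) outside a thin neighbourhood of $\Delta$. The Azumaya algebras of the two $\PP^1$-bundles extend to reflexive sheaves on $X\times X$. By Hartogs' theorem the isomorphism and its inverse extend, which proves (1).

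\emph{Step 5: the class $\lambda$.} Choose a smooth projective birational model $W\to\cP_b$ with a morphism $W\to Y$ over $\overline Y_b$. Apply $-\pi^{\rm tr}$ to $\ch_2$ of the universal complex on $W\times X$, and subtract the pullback of $\frac15\pi^{\rm tr}_\ast l$. By \eqref{defL}, the resulting class $\mu\in A(W)$ has value $L_\ast p+L_\ast q$ at every point whose complex is $\cK_p\oplus\cK_q$. The general fibre of $W\to Y$ is rational, so $\mu$ comes from some $\lambda\in A(Y)$ by Lemma~\ref{bir}. A point of $W$ with complex $\cK_p\oplus\cK_q$ maps to the rational curve $\rho^{-1}(p+q)$, on which the values of $\lambda$ are constant. This proves (3).
\end{proof}

\subsection{Products of more than four factors.}
The space $\CH^1(Y)$ is spanned by $a_Y$ and $E$. On $Y\times X^k$ we write $\lambda_i$ for the pullback of $\lambda$ using the $i$-th copy of $X$.

\begin{prop}\label{invariant}
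For all $m,k\ge0$, the polynomial map
\[
\CH^1(Y)\to\CH^\ast(X^k),\qquad y\mapsto\int_Yy^m\lambda_1\cdots\lambda_k,
\]
is invariant under the orthogonal group of $\CH^1(Y)$.
\end{prop}

\begin{proof}
It is invariant under the reflection in any prime divisor of negative square. Indeed, by Proposition~\ref{riess}(1) we may pass to a model on which this divisor is contracted. The correspondence of Proposition~\ref{riess}(2) then fixes $\lambda$, by Lemma~\ref{bir}. Let $W_{\rm Exc}$ be the group generated by these reflections.

\emph{The anisotropic case.} Here the orthogonal group of the lattice $\NS(Y)$ is infinite. By \cite[Theorem~6.18 and Lemma~6.23]{M3}, $W_{\rm Exc}$ and the birational automorphisms generate a subgroup of finite index, in which $W_{\rm Exc}$ is normal. The birational automorphisms preserve a chamber with wall $E^\perp$, so they act through a group of order at most two. Hence $W_{\rm Exc}$ is infinite dihedral, and therefore Zariski dense.

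\emph{The isotropic case.} Let $f,f'$ be primitive generators of the two isotropic lines. The reflection in $E$ exchanges these lines. So it suffices to show
\begin{equation}\label{isotropic}
\int_Yf^if'^j\lambda_1\cdots\lambda_k=0\qquad\text{for }i>j.
\end{equation}
Let $J\to\PP^5$ be the intermediate Jacobian fibration of a very general cubic fourfold \cite{LSV}, and $\eta$ the pullback of the hyperplane class. By \cite[Theorem~D]{DMS}, $\eta^\perp/\eta$ is the primitive cohomology of the cubic, up to sign and twist. The discriminant form of $H^2(Y,\mathbb Z)$ is anisotropic, so $f$ has divisibility one and splits off a hyperbolic plane. Since $X$ is generic, the period of $f^\perp/f$ is very general. The period map of cubic fourfolds is dominant, so we can choose the cubic such that $f^\perp/f$ and $\eta^\perp/\eta$ are Hodge isometric.

Extend this to an isometry $H^2(Y,\mathbb Z)\to H^2(J,\mathbb Z)$ sending $f$ to $\eta$. It sends the period of $Y$ to $\sigma_J+t\eta$ for some $t\in\C$. This is the period of a degenerate twistor deformation of $J$, which has the same base and fibres and is K\"ahler \cite{SoV}. By the Torelli theorem and the maximality of the monodromy group \cite{On}, this deformation is birational to $Y$. By Proposition~\ref{riess}(1) we may thus assume that there is a flat morphism $\psi:Y\to\PP^5$ with the same fibres as $J$, and that $f=\psi^\ast\cO(1)$.

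If $i>5$, then $f^i=0$. For $1\le i\le5$, the hyperplane sections with exactly $i$ nodes, in linearly independent position, form a non-empty locus of codimension $i$ in $\PP^5$. Indeed, such a threefold is a hyperplane section of some smooth cubic fourfold. The dual hypersurface has $i$ transversal branches at the corresponding point, and this persists under deformation. Over this locus, the fibres of $\psi$ are compactified Prym varieties of irreducible \'etale double covers of $i$-nodal plane quintics. Each contains an extension of an abelian variety by $\mathbb G_m^i$ as a dense open subset \cite[Sections~2--5]{LSV}.

Hence $f^i$ is a multiple of the class of a subvariety covered by rational varieties of dimension $i$. A suitable resolution $W$ of it has a morphism $W\to W'$ whose general fibre is rationally connected of dimension at least $i$. By Lemma~\ref{bir}, $\lambda|_W$ is pulled back from $W'$. The pushforward of $f'^j$ to $W'$ vanishes because $j<i$. This proves \eqref{isotropic}.
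\end{proof}

\begin{prop}\label{high}
Equation \eqref{fujiki} holds for $k>4$.
\end{prop}

\begin{proof}
We use the algebra $\cS$ and the notation $q,\tau,\nabla,\partial$ of Appendix~\ref{app}. Put $x:=L\in\cS_1(X)$ and $Z:=\int_Xe^x$. The degree $k$ part of $Z$ is $1/k!$ times the left hand side of \eqref{fujiki}. By Proposition~\ref{lowprop}, $Z=\frac18q^2$ up to terms of degree at least five.

Put $x_Y:=\lambda+a_Y\tau/(a,a)\in\cS_1(Y)$ and $\Psi(s):=\int_Ye^{x_Y+sE}$. The class $ta_Y+sE$ has square $(a,a)t^2-6s^2$. The infinitesimal form of Proposition~\ref{invariant}, with $t=\tau/(a,a)$, is therefore $\tau\,\frac{d}{ds}\Psi+6s\,\partial\Psi=0$. Its coefficient of $s^3$ gives
\begin{equation}\label{rotation}
\tau\int_YE^4e^{x_Y}=-18\,\partial\int_YE^2e^{x_Y}.
\end{equation}

Let $\widetilde E$ be a resolution of $E\times_{\Sym^2X}(X\times X)$ which is an isomorphism off the diagonal. It has degree two over $E$. By Proposition~\ref{tenfold} and Lemma~\ref{bir}, $x_Y$ restricts to $x_1+x_2$ on $\widetilde E$. By adjunction, $E$ restricts off the diagonal to the relative canonical class of $\PP(M)$. Since the diagonal has codimension four, $E$ and $E^3$ push forward from $\widetilde E$ to $-2$ and $-8\kappa_2(M)$ on $X\times X$. With \eqref{defL} this gives
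\begin{gather*}
\int_YE^2e^{x_Y}=-Z^2,\\
\int_YE^4e^{x_Y}=4\int_{X\times X}\big(L+\tfrac1{10}(l_1+l_2)\big)e^{x_1+x_2}=4\big(\nabla Z\cdot\nabla Z+\tfrac15Z\,\nabla^2Z\big).
\end{gather*}
So \eqref{rotation} is the equation of Lemma~\ref{pde}, and $Z=\frac18q^2$.
\end{proof}

\subsection{The quadratic equation.}\label{quad}
For a divisor class $d$ we have $d=\frac1{25}L_\ast(ld)$, and \eqref{LlL} gives $l_0=\frac1{25}\int_1L_{01}^2l_1$. Thus \eqref{fujiki} computes $\int_0$ of any monomial in the classes $L_{0i}$, $d_0$ and $l_0$. Count $L_{0i}$ and $d_0$ once, and $l_0$ twice. The integral vanishes unless the total is four, in which case it is a sum over three pairings. We call this the \emph{pairing rule}.

\begin{proof}[Proof of Theorem~\ref{relations}]
By Lemma~\ref{reduce} and Propositions~\ref{lowprop} and~\ref{high}, it remains to prove \eqref{eqquad} for generic $X$. Put $o:=l^2/575$. By the pairing rule, $L_\ast o=(L^2)_\ast o=0$. Take $p=o$ in Subsection~\ref{low}. Then $\overline L=L$, and \eqref{V4} gives $6u^{(4)}=z-o$. Substituting $V^{(4)}=u^{(4)}_1+u^{(4)}_2-2\overline\Gamma^{(4)}$ into \eqref{V4}, we find
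\[
\Pi:=\Delta-\tfrac12L^2-\tfrac1{25}L(l_1+l_2)+\tfrac1{50}l_1l_2-o_1-o_2=12\overline\Gamma^{(4)}-\tfrac6{25}L(l_1+l_2).
\]
By \eqref{small}, the right hand side satisfies $(1-\pi)\circ\Pi\circ(1-{}^t\pi)=0$. The pairing rule applied to the definition of $\Pi$ gives
\[
\Pi\circ l\circ L=l\circ L-l\circ L=0.
\]
So $\Pi\circ{}^t\pi=0$, and $\pi\circ\Pi=0$ by symmetry. Hence $\Pi=0$, which is \eqref{eqquad}.
\end{proof}

From now on $X$ is arbitrary, and the pairing rule holds for it. Restricting \eqref{eqquad} to the diagonal gives $c_4(X)=324o$. Hence $L_\ast c_4(X)=0$, that is,
\[
l=c_2(X)+\tfrac2{324}\,\kappa_2(M)_\ast c_4(X).
\]
This is the normalization which defines Markman's lift. (The factor $2$, which is forced by cohomology, is missing in \cite[(2.1)]{K}.)

\subsection{Lefschetz actions.}

\begin{proof}[Proof of Theorem~\ref{inj}]
Let $\gamma\in R_N(X^k)$ be homologically trivial. For each index $i$, multiply $\gamma$ by a power of $l_i$ and by at most two factors $L_{ij}$, each with its own new index $j$. Then integrate over the $k$ old factors, and call the result $\gamma'$. By \eqref{eqquad}, $\gamma=(\Delta^{\otimes k})_\ast\gamma$ is a linear combination of pullbacks of such classes $\gamma'$, multiplied by powers of the $l_i$. So it suffices to show that every $\gamma'$ vanishes.

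By the pairing rule, $\gamma'$ is a linear combination of products of classes $L_{jj'}$ and $d_j$, $d\in N$, in which each of the at most $2k$ new indices occurs exactly once. Write $L=L^N+L^\perp$, where $L^N\in N\otimes N$ is the inverse of the form on $N$. Expand $\gamma'$ in products of classes $L^\perp_{jj'}$ and of basis vectors of $N$. Each product has at most $k\le\dim N^\perp$ factors $L^\perp$. By the second fundamental theorem for the orthogonal group of $N^\perp$, the cohomology classes of these products are linearly independent. As $\gamma'$ is homologically trivial, it is zero. The last claim holds because the Picard rank is at most $21$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $N=\CH^1(X)$. By the pairing rule, $R_N(X\times X)$ is closed under composition. It contains $F_a$ and $H$, and by \eqref{eqquad} it contains $\Delta_\ast(a)$. By Theorem~\ref{inj}, the cycle class map identifies it with a subalgebra of $\operatorname{End}H^\ast(X,\Q)$. This subalgebra contains the generators of $\mathfrak g_{\NS}(X)$. We let $\varphi$ be the restriction of the inverse map.
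\end{proof}

\begin{proof}[Proof of Theorem~\ref{total}]
By \cite{LL}, $\mathfrak g(X)$ is the orthogonal Lie algebra of the sum of $H^2=H^2(X,\Q)$ and a hyperbolic plane. Thus
\[
\mathfrak g(X)=H^2\oplus\textstyle\bigwedge^2H^2\oplus\Q\oplus H^2,
\]
and the bracket is given by contractions with the Beauville--Bogomolov form. The four summands act by $e_x$, $[e_x,\widetilde f_y]-[e_y,\widetilde f_x]$, $h$ and $\widetilde f_x$, where $\widetilde f_x=(x,x)f_x$ is linear in $x$.

The motive $\mathfrak h^2:=(X,\pi)$ carries the form $\frac1{25}\Delta_\ast(l)$, with inverse $L$. So the same contractions define a bracket on
\[
\mathfrak h^2\oplus\textstyle\bigwedge^2(\mathfrak h^2(1))\oplus\mathbf 1\oplus\mathfrak h^2(2).
\]
To define the action, replace $a_i$ by $L_{i3}$ in $\Delta\cdot a_1$ and in $(a,a)F_a$, and use their commutator and $H$ on the middle summands. The Lie algebra axioms and the compatibility of the action with the bracket are identities in $R_0(X^k)$ with $k\le8$. They hold in cohomology, hence in the Chow ring by Theorem~\ref{inj}.
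\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The three relations hold in cohomology by \cite[Propositions~3.8--3.10]{K}, so Theorem~\ref{inj} applies. The required hypotheses are \eqref{eqquad}, \eqref{LlL}, $L_\ast(l^2)=0$ and $L^2\circ l\circ L^2=0$. The last two follow from the pairing rule. Multiplicativity says that $H+4\Delta$ acts as a derivation. This is an identity in $R_0(X^3)$ which holds in cohomology.
\end{proof}

\appendix
\section{An auxiliary lemma}\label{app}

Let $X$ be generic. Only Subsection~\ref{low} is used here. For a smooth projective variety $W$, let $\cS_k(W)$ be the $\mathfrak S_k$-invariant part of the image of $\pi^{\otimes k}$ on $\CH^\ast(W\times X^k)$. The symmetrized product makes $\cS(W):=\bigoplus_k\cS_k(W)$ a commutative algebra. We write $\cS:=\cS(\mathrm{pt})$, and series are taken in the completion with respect to $k$. Put
\[
q:=L\in\cS_2,\qquad\tau:=a\in\cS_1.
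\]
Two factors $X$ can be contracted by restricting to their diagonal and integrating against $\frac1{25}l$. For $P\in\cS_k(W)$ and $P'\in\cS_{k'}(W)$ we define three operations:
\begin{enumerate}
\item $\nabla^2P$ is $k(k-1)$ times the contraction of two factors of $P$;
\item $\nabla P\cdot\nabla P'$ is $kk'$ times the symmetrized contraction of a factor of $P$ with a factor of $P'$;
\item $\partial P:=\nabla\tau\cdot\nabla P$.
\end{enumerate}
By \eqref{LlL}, contraction with one factor of $L$ is the identity. The contraction of the two factors of $L$ is $23$. So these operations obey the usual rules for polynomials on a quadratic space of dimension $23$. In particular, $\partial$ is a derivation, $\partial q=2\tau$, and for $P\in\cS_m$ we have
\begin{equation}\label{rules}
\nabla q\cdot\nabla P=2mP,\qquad\nabla^2(q^jP)=2j(21+2j+2m)q^{j-1}P+q^j\nabla^2P.
\end{equation}
For $x=L\in\cS_1(X)$ we have $\nabla^2e^x=le^x$ and $\nabla e^{x_1}\cdot\nabla e^{x_2}=L_{12}e^{x_1+x_2}$.

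\begin{lem}\label{pde}
Let $Z=\frac18q^2+\sum_{k\ge5}Z_k$ with $Z_k\in\cS_k$. If
\[
\tau\big(\nabla Z\cdot\nabla Z+\tfrac15Z\,\nabla^2Z\big)=9Z\,\partial Z,
\]
then $Z=\frac18q^2$.
\end{lem}

\begin{proof}
Define $\cS^{\rm tr}$ and $q^{\rm tr}$ using $\pi^{\rm tr}$ and $L^{\rm tr}$. Then $\cS$ is the polynomial ring $\cS^{\rm tr}[\tau]$, and $q=q^{\rm tr}+\tau^2/(a,a)$. The element $q^{\rm tr}$ is not a zero divisor. Indeed, let $P\in\cS^{\rm tr}$ be homogeneous and non-zero, and let $i$ be maximal with $(\nabla^2)^iP\ne0$. By the analog of \eqref{rules} in dimension $22$, $(\nabla^2)^{i+1}(q^{\rm tr}P)$ is a positive multiple of $(\nabla^2)^iP$. It follows that $q$ is not a zero divisor in $\cS$, and that $\tau$ is not a zero divisor in $\cS/(q)=\cS^{\rm tr}\oplus\cS^{\rm tr}\tau$.

Suppose that $k\ge5$ is minimal with $Z_k\ne0$. The degree $k+3$ part of the equation, divided by $q$, reads
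\[
\tau\big((k-2)Z_k+\tfrac1{40}q\,\nabla^2Z_k\big)=\tfrac98q\,\partial Z_k.
\]
Write $Z_k=q^jP$ with $P\in\cS_m$ not divisible by $q$, so that $k=m+2j$. Dividing by $q^j$ and using \eqref{rules}, we obtain
\[
\Big(m-2+\frac{j(8+j+m)}{10}\Big)\tau P\equiv0\pmod q.
\]
The coefficient is positive whenever $m+2j\ge5$. Hence $q$ divides $P$, a contradiction.
\end{proof}

\begin{thebibliography}{FLSV}\small
\bibitem[A]{A} N. Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. 3 (2016).
\bibitem[BL]{BL} B. Bakker, C. Lehn, \emph{A global Torelli theorem for singular symplectic varieties}, J. Eur. Math. Soc. 23 (2021).
\bibitem[Be]{Be} T. Beckmann, \emph{Atomic objects on hyper-K\"ahler manifolds}, J. Algebraic Geom. 34 (2025).
\bibitem[Bo]{Bo} A. Bottini, \emph{O'Grady's tenfolds from stable bundles on hyper-K\"ahler fourfolds}, preprint (2024).
\bibitem[Br]{Br} T. Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999).
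\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).
\bibitem[D]{D} O. Debarre, \emph{Hyper-K\"ahler manifolds}, Milan J. Math. 90 (2022).
\bibitem[DMS]{DMS} Y. Dutta, D. Mattei, E. Shinder, \emph{Twists of intermediate Jacobian fibrations}, arXiv:2411.01953.
\bibitem[FLSV]{FLSV} L. Fu, R. Laterveer, C. Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties}, with an appendix joint with M. Shen, J. Math. Pures Appl. 130 (2019).
\bibitem[KLS]{KLS} D. Kaledin, M. Lehn, C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).
\bibitem[KS]{KS} K. Kemboi, E. Segal, \emph{The Fano of lines, the Kuznetsov component, and a flop}, preprint (2025).
\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).
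\bibitem[K]{K} A. Kretschmer, \emph{The Chow ring of hyperk\"ahler varieties of $K3^{[2]}$-type via Lefschetz actions}, arXiv:2010.13847.
\bibitem[LSV]{LSV} R. Laza, G. Sacc\`a, C. Voisin, \emph{A hyper-K\"ahler compactification of the intermediate Jacobian fibration associated with a cubic 4-fold}, Acta Math. 218 (2017).
\bibitem[LS]{LS} M. Lehn, C. Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. 15 (2006).
\bibitem[Li]{Li} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).
\bibitem[LL]{LL} E. Looijenga, V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).
\bibitem[M1]{M1} E. Markman, \emph{The Beauville--Bogomolov class as a characteristic class}, J. Algebraic Geom. 29 (2020).
\bibitem[M2]{M2} E. Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. 53 (2013).
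\bibitem[M3]{M3} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer, 2011.
\bibitem[MM1]{MM1} E. Markman, S. Mehrotra, \emph{A global Torelli theorem for rigid hyperholomorphic sheaves}, arXiv:1310.5782.
\bibitem[MM2]{MM2} E. Markman, S. Mehrotra, \emph{Integral transforms and deformations of K3 surfaces}, arXiv:1507.03108.
\bibitem[MMV]{MMV} E. Markman, S. Mehrotra, M. Verbitsky, \emph{Rigid hyperholomorphic sheaves remain rigid along twistor deformations of the underlying hyperk\"ahler manifold}, Eur. J. Math. 5 (2019).
\bibitem[MSY]{MSY} D. Maulik, J. Shen, Q. Yin, \emph{On the Orlov conjecture for hyper-K\"ahler varieties via hyperholomorphic bundles}, arXiv:2601.20289.
\bibitem[N]{N} Y. Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. 319 (2001).
\bibitem[O]{O} G. Oberdieck, \emph{A Lie algebra action on the Chow ring of the Hilbert scheme of points of a K3 surface}, Comment. Math. Helv. 96 (2021).
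\bibitem[OG]{OG} K. O'Grady, \emph{Desingularized moduli spaces of sheaves on a K3}, J. Reine Angew. Math. 512 (1999).
\bibitem[On]{On} C. Onorati, \emph{On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 31 (2022).
\bibitem[PR]{PR} A. Perego, A. Rapagnetta, \emph{Deformation of the O'Grady moduli spaces}, J. Reine Angew. Math. 678 (2013).
\bibitem[Pe]{Pe} A. Perry, \emph{The semiregularity theorem for equivariant noncommutative varieties}, arXiv:2604.00511.
\bibitem[Pr]{Pr} J. Pridham, \emph{Semiregularity as a consequence of Goodwillie's theorem}, Forum Math. Sigma 12 (2024).
\bibitem[R1]{R1} U. Rie\ss, \emph{On the Chow ring of birational irreducible symplectic varieties}, Manuscripta Math. 145 (2014).
\bibitem[R2]{R2} U. Rie\ss, \emph{On Beauville's conjectural weak splitting property}, Int. Math. Res. Not. (2016).
\bibitem[SV]{SV} M. Shen, C. Vial, \emph{The Fourier transform for certain hyperk\"ahler fourfolds}, Mem. Amer. Math. Soc. 240 (2016).
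\bibitem[SoV]{SoV} A. Soldatenkov, M. Verbitsky, \emph{Hermitian-symplectic and K\"ahler structures on degenerate twistor deformations}, arXiv:2407.07867.
\bibitem[V]{V} C. Voisin, \emph{On the Chow ring of certain algebraic hyper-K\"ahler manifolds}, Pure Appl. Math. Q. 4 (2008).
\end{thebibliography}

\end{document}
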